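\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\f{\varphi}
\def\p{\psi}
\newcommand{\W}{\Omega}
\newcommand{\mE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Monge-Amp\`ere measures of finite weighted energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.~Benelkourchi's description of the range of
$(dd^c\cdot)^n$ on the class $\mE_\chi(\W)$, for a convex weight $\chi$. The
solution is obtained directly as a limit of solutions of equations with smooth
right hand side. We do not use Cegrell's decomposition theorem, Ko\l odziej's
subsolution theorem, or estimates for the capacity of sublevel sets.
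\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\W$ is a bounded hyperconvex domain in $\C^n$, $n\ge 1$. We write
$PSH^-(\W)$ for the set of plurisubharmonic (psh) functions $u\le 0$ on $\W$,
the constant $-\infty$ being excluded. Those which are bounded, tend to $0$ at
$\partial\W$ and satisfy $\int_\W(dd^cu)^n<+\infty$ form the class $\mE_0(\W)$.

The energy classes go back to U.~Cegrell \cite{Ce1}, \cite{Ce2}, and their
weighted versions to \cite{GZ1} and \cite{BGZ}. For an increasing function
$\chi:\R^-\to\R^-$, where $\R^-=\,]-\infty,0]$, put
$$
E_\chi(u):=\int_\W-\chi\circ u\,(dd^cu)^n,\qquad u\in\mE_0(\W).
$$
A psh function $\f$ belongs to $\mE_\chi(\W)$ when it is the limit of a
decreasing sequence $\f_j\in\mE_0(\W)$ with $\sup_jE_\chi(\f_j)<+\infty$. We
call $(\f_j)$ a defining sequence. Our purpose is to give a simpler proof of the
following result of S.~Benelkourchi (Theorem C and Theorem 5.1 in \cite{B1}).

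\medskip
\noindent{\bf Theorem A.} {\it Assume that $\chi$ is increasing and convex, with
$\chi(-\infty)=-\infty$. A positive Borel measure $\mu$ on $\W$ equals
$(dd^c\f)^n$ for a unique $\f\in\mE_\chi(\W)$ if and only if, for some $C>0$,
$$
\int_\W-\chi\circ u\,d\mu\le C\max\big(1,E_\chi(u)^{1/n}\big),
\qquad\forall\, u\in\mE_0(\W).
$$
The same is true with $1/(n+1)$ in place of $1/n$.}
\medskip

The proof in \cite{B1}, like those in \cite{BGZ} and \cite{B2}, first writes
$\mu=f(dd^cu)^n$ with $u\in\mE_0(\W)$. This is Cegrell's decomposition theorem,
which rests on Rainwater's lemma and on having solved the equation for a smaller
class of measures. One then truncates $f$ and applies the subsolution theorem of
S.~Ko\l odziej \cite{K}. The argument in \cite{B1} also uses a description of
$\mE_\chi(\W)$ by capacities of sublevel sets, and calls on the subsolution
theorem again for uniqueness.

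We use none of these results. For positive measures on $\W$, write
$$
\nu\prec\mu\quad\text{if}\quad
\int_\W-g\,d\nu\le\int_\W-g\,d\mu,\qquad\forall\, g\in PSH^-(\W).
$$
This ordering has been studied by B.~Bengtson \cite{Bg}. Mollifying a measure
lowers it for $\prec$, and raising a function of $\mE_0(\W)$ lowers its
Monge-Amp\`ere measure. In section 3 these two remarks lead to the following
statement, in which $\chi$ plays no role.

\medskip
\noindent{\bf Proposition B.} {\it If $\mu$ vanishes on pluripolar sets and
integrates some psh function $g<0$, then $\mu=(dd^c\f)^n$, where $\f$ is the
decreasing limit of functions $v_k\in\mE_0(\W)$ with $(dd^cv_k)^n\prec\mu$.}
\medskip

When $\chi$ is convex, $\chi\circ u$ is psh and is thus a test function for
$\prec$. This bounds the energies of the $v_k$, and it also gives the necessity
in Theorem A. Necessity and uniqueness are proved in section 4, and the proof is
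completed in section 5. The basic facts that we quote are listed in section 2.

Several ideas are borrowed. Mollifying the right hand side is the method of
\cite{Ce1}, also used in \cite{GZ1}. Our use of a maximum to pass to the limit
follows the convergence arguments of these two papers. The closest earlier work
is \cite{Ce4}, where U.~Cegrell treats the weight $\chi(t)=t$ by an
approximation theorem, without Rainwater's lemma. The solvability asserted in
Proposition B is known (see \cite{Ce2}, \cite{Ce3}); the point here is its
direct proof. For analogues of Theorem A on compact K\"ahler manifolds, see
\cite{GZ1} and \cite{DV}.

\section{The classes $\mE_0(\W)$ and $\mE(\W)$}

A function $u\in PSH^-(\W)$ lies in Cegrell's class $\mE(\W)$ if, near each
point, it is the limit of a decreasing sequence in $\mE_0(\W)$ with bounded
total Monge-Amp\`ere masses. Weak convergence of measures is tested on
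continuous functions with compact support. Recall that if $\nu_j\to\nu$ weakly,
then $\int f\,d\nu\le\liminf\int f\,d\nu_j$ for every lower semicontinuous
$f\ge0$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] (\cite{Ce2}, section 4.) The class $\mE(\W)$ is a convex cone. It
contains the bounded functions of $PSH^-(\W)$ and is stable under maximum with
functions of $PSH^-(\W)$. The Radon measure $(dd^cu)^n$ is defined for
$u\in\mE(\W)$, is unchanged by subtracting a constant from $u$, and is weakly
continuous along decreasing sequences with limit in $\mE(\W)$. Moreover
$(dd^c(u+v))^n\ge(dd^cu)^n+(dd^cv)^n$.

\item[(F2)] (\cite{BT3} for bounded functions; \cite{NP}, or Theorem 2.2 in
\cite{BGZ}.) If $u\in\mE(\W)$ and $v\in PSH^-(\W)$, then
$(dd^c\max(u,v))^n=(dd^cu)^n$ on $\{u>v\}$.

\item[(F3)] (\cite{BT1}; \cite{Bl} for hyperconvex domains.) A positive measure
with smooth, compactly supported density in $\W$ is the Monge-Amp\`ere measure
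of a function in $\mE_0(\W)\cap C(\overline\W)$. In particular we can fix
$\rho\in\mE_0(\W)\cap C(\overline\W)$ with $-1\le\rho<0$ in $\W$ and
$m:=\int_\W(dd^c\rho)^n>0$.

\item[(F4)] (\cite{Ce1}, \cite{Ce2}.) If $u\in\mE_0(\W)$, $v\in PSH^-(\W)$ and
$u\le v$, then $v\in\mE_0(\W)$ and $(dd^cv)^n\prec(dd^cu)^n$.

\item[(F5)] (\cite{BT2}; see also \cite{GZ2}.) If psh functions $f_k$ converge
in $L^1_{loc}$ to a psh function $f$, then $(\sup_{l\ge k}f_l)^*$ decreases to
$f$, and $\limsup f_k=f$ outside a pluripolar set.

\item[(F6)] (\cite{BT2}; see also \cite{GZ2}.) If $K\subset\W$ is compact and
pluripolar, there are functions $u\in\mE_0(\W)$ with $u\ge-1$, $u=-1$ on $K$ and
$\int_\W(dd^cu)^n$ arbitrarily small, namely the relative extremal functions of
small neighborhoods of $K$.
\end{enumerate}

The inequality in (F4) is an integration by parts. For $g\in\mE_0(\W)$,
$$
\int_\W g\,\big[(dd^cv)^n-(dd^cu)^n\big]=\sum_{k=0}^{n-1}
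\int_\W(v-u)\,dd^cg\wedge(dd^cu)^k\wedge(dd^cv)^{n-1-k}\ge0,
$$
and any $g\in PSH^-(\W)$ is the decreasing limit of
$\max(g,j\rho)\in\mE_0(\W)$.

\begin{lem}\label{comp}
For $u,v\in\mE_0(\W)$ and $g\in PSH^-(\W)$,
$$
\int_{\{u<v\}}-g\,(dd^cv)^n\le\int_\W-g\,(dd^cu)^n.
$$
\end{lem}

\begin{proof}
By (F2) and (F4),
$\one_{\{u<v\}}(dd^cv)^n\le(dd^c\max(u,v))^n\prec(dd^cu)^n$.
\end{proof}

The next criterion comes from \cite{Ce3}. We include its short proof.

\begin{lem}\label{inE}
Let $u_j\in\mE_0(\W)$ decrease to $u\in PSH^-(\W)$. If
$\sup_j\int_\W-g\,(dd^cu_j)^n<+\infty$ for some psh function $g<0$, then
$u\in\mE(\W)$.
\end{lem}

\begin{proof}
Given an open ball $B\Subset\W$, set
$\tilde u_j:=\sup\{v\in PSH^-(\W);\ v\le u_j\text{ on }B\}$. These psh functions
decrease, and $\tilde u_j\ge u_j$ with equality on $B$. They are maximal outside
$\overline B$, so $(dd^c\tilde u_j)^n$ is carried by $\overline B$. By (F4),
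$\tilde u_j\in\mE_0(\W)$ and
$$
\min_{\overline B}(-g)\int_\W(dd^c\tilde u_j)^n\le\int_\W-g\,(dd^cu_j)^n.
$$
Hence the total masses of the $\tilde u_j$ are bounded.
\end{proof}

\section{Measures vanishing on pluripolar sets}

The following lemma and the idea of its proof are due to U.~Cegrell \cite{Ce1}.

\begin{lem}\label{mazur}
Let $\nu$ be a finite positive measure on an open set $U\subset\C^n$, vanishing
on pluripolar sets. If psh functions $0\le f_k\le1$ converge in $L^1_{loc}(U)$
to a psh function $f$, then $\int f_k\,d\nu\to\int f\,d\nu$.
\end{lem}

\begin{proof}
The sequence is bounded in $L^2(\nu)$, so it suffices to show that any weak
cluster value $F$ equals $f$. By Mazur's lemma, there are convex combinations
$\tilde f_k$ of $\{f_l;\ l\ge k\}$ which tend to $F$ in $L^2(\nu)$ and, after
extraction, $\nu$-a.e. They are psh and still tend to $f$ in $L^1_{loc}$. By
(F5), $F=\limsup\tilde f_k=f$ $\nu$-a.e.
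\end{proof}

We can now prove Proposition B.

\begin{pro}\label{exist}
Let $\mu$ be a positive Radon measure on $\W$ which vanishes on pluripolar sets,
with $\int_\W-g\,d\mu<+\infty$ for some psh function $g<0$. Then there are
functions $v_k\in\mE_0(\W)$ decreasing to some $\f\in\mE(\W)$ such that
$$
(dd^cv_k)^n\prec\mu\quad\text{and}\quad(dd^c\f)^n=\mu.
$$
\end{pro}

\begin{proof}
{\it 1) Construction of $\f$.} Let $\theta_k\ge0$ be a smooth radial function of
integral $1$ supported in $\{|z|\le1/k\}$. Put
$$
K_k:=\{z\in\W;\ \mathrm{dist}(z,\partial\W)\ge2/k\},\qquad
\mu_k:=(\one_{K_k}\mu)*\theta_k.
$$
Then $\mu_k\to\mu$ weakly. Also $\mu_k\prec\mu$, because $w*\theta_k\ge w$ on
$K_k$ for every $w\in PSH^-(\W)$. By (F3), $\mu_k=(dd^cu_k)^n$ with
$u_k\in\mE_0(\W)$. For every $M>0$, Lemma \ref{comp} gives
$$
M^n\int_{\{u_k<M\rho\}}-g\,(dd^c\rho)^n\le\int_\W-g\,d\mu.
$$
Taking $M$ large, we see that $u_k$ cannot tend to $-\infty$ locally uniformly.
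Passing to a subsequence, and keeping the notation, we may therefore assume that
$u_k\to\f\in PSH^-(\W)$ in $L^1_{loc}$.

The functions $v_k:=(\sup_{l\ge k}u_l)^*\ge u_k$ decrease to $\f$. By (F4), they
belong to $\mE_0(\W)$ and $(dd^cv_k)^n\prec\mu_k\prec\mu$. Hence $\f\in\mE(\W)$
by Lemma \ref{inE}, and
$$
\int_\W-g\,(dd^c\f)^n\le\liminf_k\int_\W-g\,(dd^cv_k)^n
\le\int_\W-g\,d\mu<+\infty.
$$
Since $-g>0$, it only remains to prove that $(dd^c\f)^n\ge\mu$.

\smallskip
{\it 2) For every compact $K\subset\W$ and every $\delta>0$,}
\begin{equation}\label{small}
\mu_k\big(K\cap\{u_k\le v_k-\delta\}\big)\longrightarrow0.
\end{equation}
Indeed, for $\ep>0$ the function
$$
G_k:=1-e^{\ep v_k}+\frac{e^{\ep v_k}-e^{\ep u_k}}{1-e^{-\ep\delta}}
$$
is nonnegative, and is at least $1$ on $\{u_k\le v_k-\delta\}$. Choose an open
set $U$ with $K\subset U\Subset\W$. For large $k$, both $e^{\ep u_k}*\theta_k$
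and $e^{\ep v_k}*\theta_k$ are psh on $U$ with values in $[0,1]$, and both tend
to $e^{\ep\f}$ in $L^1(U)$. By Fubini's theorem and Lemma \ref{mazur}, the
quantity in \eqref{small} is at most
$$
\int_KG_k\,d\mu_k\le\int_UG_k*\theta_k\,d\mu
\longrightarrow\int_U(1-e^{\ep\f})\,d\mu.
$$
As $\ep\to0$, the last integral tends to $\mu(U\cap\{\f=-\infty\})=0$.

\smallskip
{\it 3) Passage to the limit.} By \eqref{small}, we can choose $k_1<k_2<\cdots$
such that $\mu_{k_j}(K_j\cap\{u_{k_j}\le v_{k_j}-2^{-j}\})\le1/j$. Consider the
bounded psh functions
$$
w_j:=\max\big(u_{k_j},\,v_{k_j}-2^{-j}\big)+2^{1-j}.
$$
Since $v_{k_j}+2^{-j}\le w_j\le v_{k_j}+2^{1-j}$, they {\it decrease} to $\f$.
Thus $(dd^cw_j)^n\to(dd^c\f)^n$, by (F1) applied to $w_j-1$. On the other hand,
(F2) gives
$$
(dd^cw_j)^n\ge\one_{\{u_{k_j}>v_{k_j}-2^{-j}\}}\,\mu_{k_j},
$$
and the right hand side tends weakly to $\mu$ by the choice of $k_j$. Therefore
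$(dd^c\f)^n\ge\mu$.
\end{proof}

\section{The class $\mE_\chi(\W)$}

From now on $\chi:\R^-\to\R^-$ is increasing and convex, with
$\chi(-\infty)=-\infty$. We do not assume that $\chi(0)=0$. The function
$h(t):=-\chi(-t)$ is nonnegative, increasing, concave and unbounded on
$[0,+\infty[$. Hence $h(t)>0$ for $t>0$, and
\begin{equation}\label{h}
h(\lambda t)\le\lambda h(t)\quad(\lambda\ge1),\qquad h(t)\ge h(1)\min(t,1).
\end{equation}
A function $u\in\mE_0(\W)$ is either identically zero or everywhere negative. In
both cases $\chi\circ u\in PSH^-(\W)$.

\begin{pro}\label{nec}
Let $\f\in\mE_\chi(\W)$, let $(\f_j)$ be a defining sequence, and put
$A:=\sup_jE_\chi(\f_j)$. Then $\f\in\mE(\W)$ and
$$
\int_\W-\chi\circ u\,(dd^c\f)^n\le(1+A)\max\big(1,E_\chi(u)^{1/(n+1)}\big),
\qquad\forall\, u\in\mE_0(\W).
$$
\end{pro}

\begin{proof}
The case $\f\equiv0$ being trivial, we may assume that $\f_1<0$. Lemma \ref{inE}
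with $g=\chi\circ\f_1$ then shows that $\f\in\mE(\W)$.

Let $\lambda\ge1$. On $\{u<\lambda\f_j\}$ we apply Lemma \ref{comp} with
$v=\lambda\f_j$ and $g=\chi\circ u$. On the complement,
$h(-u)\le\lambda h(-\f_j)$ by \eqref{h}. Adding up,
$$
\int_\W-\chi\circ u\,(dd^c\f_j)^n\le\lambda^{-n}E_\chi(u)+\lambda A.
$$
Take $\lambda=\max(1,E_\chi(u)^{1/(n+1)})$ and let $j\to\infty$, using the lower
semicontinuity of $-\chi\circ u$.
\end{proof}

In particular $\mu=(dd^c\f)^n$ satisfies, for some $C_1>0$,
\begin{equation}\label{ball}
\int_\W-\chi\circ u\,d\mu\le C_1\quad
\text{for all }u\in\mE_0(\W)\text{ with }E_\chi(u)\le1.
\end{equation}

\begin{lem}\label{polar}
A positive Borel measure $\mu$ satisfying \eqref{ball} is a Radon measure,
vanishes on pluripolar sets, and satisfies $\int_\W-\rho\,d\mu<+\infty$.
\end{lem}

\begin{proof}
For small $s\in\,]0,1]$ we have $E_\chi(s\rho)\le s^nh(1)m\le1$, so
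$s\,h(1)\int_\W-\rho\,d\mu\le C_1$ by \eqref{h}. Thus $\mu$ is locally finite,
hence Radon.

Let $K$ be compact and pluripolar, and let $M>0$. Take $u$ as in (F6) with
$h(M)M^n\int_\W(dd^cu)^n\le1$. Then $E_\chi(Mu)\le1$, so $h(M)\mu(K)\le C_1$.
Letting $M\to+\infty$ gives $\mu(K)=0$, and we conclude by inner regularity.
\end{proof}

Uniqueness will follow from the next result (compare Theorem 4.5 in \cite{B1}).
We first check that no mass, weighted by $-\rho$, escapes to the boundary along
a defining sequence. We then use the classical perturbation by $\ep|z|^2$ of
E.~Bedford and B.A.~Taylor \cite{BT2}.

\begin{pro}\label{uniq}
If $\f\in\mE_\chi(\W)$, $\p\in\mE(\W)$ and $(dd^c\f)^n\le(dd^c\p)^n$, then
$\p\le\f$.
\end{pro}

\begin{proof}
Let $\f_j$ and $A$ be as in Proposition \ref{nec}. By that proposition, Lemma
\ref{polar} applies to $\mu:=(dd^c\f)^n$.

Fix $0<s<1$. By Lemma \ref{comp} with $g=-1$, the measure $(dd^c\f_j)^n$ gives
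mass at most $s^{-n}m$ to $\{\rho<s\f_j\}$. Outside this set, \eqref{h} yields
$$
\min(-\rho,s^{n+1})\le s\min(-\f_j,1)\le s\,h(-\f_j)/h(1).
$$
Therefore, for all $j$,
$$
\int_\W\min(-\rho,s^{n+1})\,(dd^c\f_j)^n\le s\big(m+A/h(1)\big).
$$
The function $-\rho-\min(-\rho,s^{n+1})$ is continuous with compact support in
$\W$. Letting $j\to\infty$ and then $s\to0$, we obtain
\begin{equation}\label{tight}
\limsup_j\int_\W-\rho\,(dd^c\f_j)^n\le\int_\W-\rho\,d\mu<+\infty.
\end{equation}

Choose $R$ such that $q:=|z|^2-R^2<0$ on $\W$, and put $\p_\ep:=\p+\ep q$ for
$\ep>0$. The sets $\{\f=\p_\ep>-\infty\}$ are pairwise disjoint and
$\mu(\{\f=-\infty\})=0$. Hence $\mu(\{\f=\p_\ep\})=0$ for all but countably many
$\ep$. For such $\ep$, (F1) and (F2) give
$$
(dd^c\max(\f,\p_\ep))^n\ge\mu+\ep^n\one_{\{\f<\p_\ep\}}(dd^cq)^n.
$$
On the other hand, by (F1), (F4) and \eqref{tight},
\begin{align*}
\int_\W-\rho\,(dd^c\max(\f,\p_\ep))^n
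&\le\liminf_j\int_\W-\rho\,(dd^c\max(\f_j,\p_\ep))^n\\
&\le\limsup_j\int_\W-\rho\,(dd^c\f_j)^n\le\int_\W-\rho\,d\mu.
\end{align*}
So $\{\f<\p_\ep\}$ has Lebesgue measure zero. Both functions being psh,
$\p_\ep\le\f$ everywhere. Now let $\ep\to0$.
\end{proof}

\section{The range of $(dd^c\cdot)^n$ on $\mE_\chi(\W)$}

Here is Theorem A in full. The equivalence of (1), (2) and (3) is Theorem 5.1 in
\cite{B1}.

\begin{thm}\label{main}
Assume that $\chi:\R^-\to\R^-$ is increasing and convex, with
$\chi(-\infty)=-\infty$. For a positive Borel measure $\mu$ on $\W$, the four
assertions below are equivalent:
\begin{enumerate}
\item $\mu=(dd^c\f)^n$ for one and only one $\f\in\mE_\chi(\W)$;
\item $\mu$ satisfies \eqref{ball} for some $C_1>0$;
\item for some $C_2>0$ and all $u\in\mE_0(\W)$,
$$\int_\W-\chi\circ u\,d\mu\le C_2\max\big(1,E_\chi(u)^{1/n}\big);$$
\item for some $C_3>0$ and all $u\in\mE_0(\W)$,
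$$\int_\W-\chi\circ u\,d\mu\le C_3\max\big(1,E_\chi(u)^{1/(n+1)}\big).$$
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{nec} gives $(1)\Rightarrow(4)$, and
$(4)\Rightarrow(3)\Rightarrow(2)$ is immediate.

Assume (2). By Lemma \ref{polar}, Proposition \ref{exist} applies with $g=\rho$.
We get $v_k\in\mE_0(\W)$ decreasing to $\f\in\mE(\W)$, with
$(dd^cv_k)^n\prec\mu$ and $(dd^c\f)^n=\mu$. Let us bound $E_\chi(v_k)$. The
function $s\mapsto E_\chi(sv_k)$ is continuous on $]0,1]$ by dominated
convergence, and tends to $0$ with $s$. So if $E_\chi(v_k)>1$, there is
$s\in\,]0,1[$ with $E_\chi(sv_k)=1$. As $\chi(sv_k)\in PSH^-(\W)$,
$$
1=s^n\int_\W-\chi(sv_k)\,(dd^cv_k)^n\le s^n\int_\W-\chi(sv_k)\,d\mu\le s^nC_1.
$$
Then \eqref{h} gives $E_\chi(v_k)\le s^{-n-1}E_\chi(sv_k)\le C_1^{1+1/n}$. In
all cases
$$
E_\chi(v_k)\le\max\big(1,C_1^{1+1/n}\big),
$$
so $\f\in\mE_\chi(\W)$. Finally $\mE_\chi(\W)\subset\mE(\W)$ by Proposition
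\ref{nec}, so two solutions coincide by Proposition \ref{uniq}.
\end{proof}

Note that the exponent in (4) cannot be lowered when $\chi(t)=t$ and $\mu\ne0$,
as one sees by taking $u=\lambda\rho$ with $\lambda\to+\infty$. For
$\chi(t)=-(-t)^p$ with $0<p\le1$, homogeneity turns (2) into
$\int_\W(-u)^p\,d\mu\le C_1E_\chi(u)^{p/(n+p)}$, the criterion of \cite{Ce1}
($p=1$) and \cite{ACP} ($p<1$). For $p>1$ this weight is not convex. It falls
outside Theorem \ref{main} and is not treated here.

\end{document}
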